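\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Local and Global Well-Posedness for Aggregation Equations with Degenerate Diffusion: A Proof Without Alikakos Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bedrossian, Rodr\'iguez and Bertozzi proved that aggregation equations with degenerate diffusion have unique, global, uniformly bounded solutions if the problem is subcritical, or if it is critical and the mass is below an explicit threshold. We give a short proof of this theorem for the same kernels, diffusions and domains, and with the same critical mass. It rests on two differential inequalities. The first, for a convex functional with a pole at a finite density, gives both the local and the global $L^\infty$ bound with no iteration and no intermediate $L^p$ estimates. The second, in $H^{-1}$, gives both uniqueness and the convergence of approximate solutions, with no singular integral theory and no compact embeddings.
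\end{abstract}

\section{Introduction}
Patlak-Keller-Segel (PKS) models with over-crowding effects, and many models of swarming, have the form
\begin{equation}\label{AE}
u_t+\nabla\cdot(u\vec v)=\Delta A(u),\qquad \vec v=\nabla\K\ast u\qquad\text{in }[0,T)\times D.
\end{equation}
Bedrossian, Rodr\'iguez and Bertozzi \cite{BRB} developed a well-posedness theory for \eqref{AE} which allows general degenerate diffusion and kernels as singular as the Newtonian potential. It unifies earlier results for smooth kernels \cite{BS} and for PKS \cite{JL,Kow,CC,BDP,BCL}. Their main theorem is global well-posedness for subcritical problems, and for critical problems below the critical mass. Our purpose is to simplify its proof, including the local theory on which it depends.

\medskip\noindent
The longest part of the argument in \cite{BRB} leads from uniform integrability to boundedness. One estimates intermediate $L^p$ norms, bounds $\vec v$ by the Calder\'on-Zygmund and Morrey inequalities, and then quotes a lemma of \cite{Kow,CC} proved by Alikakos iteration \cite{Ali}. A second argument of the same kind gives the short time bound. Bedrossian and Rodr\'iguez \cite{BR} later simplified the construction on $\R^d$ but kept the iteration, which also appears in the recent work \cite{SB}. For more special kernels or diffusions, $L^\infty$ bounds have been obtained by De Giorgi's method \cite{PV}, by symmetrization \cite{KY} and through the JKO scheme \cite{CS,LM}.

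\medskip\noindent
We replace this chain by Lemma \ref{lem:pole}, which says that a solution starting below a level $k$ cannot exceed $2k$ if either the set $\{u>k\}$ or the elapsed time is small. Statements of this type are familiar from De Giorgi's method. Our proof consists in differentiating one integral, which behaves like $\int(2k-u)^{-d}$. With this power the drift term is exactly of the size controlled by the critical Gagliardo-Nirenberg-Sobolev inequality. Taking $k$ to be one third of the supremum of $u$ then bounds that supremum. Test functions with a pole occur in Trudinger's proof of the weak maximum principle \cite[Theorem 8.16]{GT} and in the entropy estimates for thin films \cite{BF}, and Tilli \cite{Til} removed the iteration from elliptic regularity theory by other means. We do not know of an earlier use of the present argument.

\medskip\noindent
For uniqueness we keep the $H^{-1}$ method and the integration by parts of \cite{BS,BRB}. In \cite{BRB} the estimate is closed as in Yudovich's theorem \cite{Yud}, using the growth in $p$ of the Calder\'on-Zygmund constant; see \cite{AB} for an extension and \cite{CLM} for a Wasserstein approach. We instead cut the kernel off at scale $\e$ and use Young's inequality. Trading an error $\e$ for a Lipschitz constant $|\ln\e|$ is a known device for the Euler equations \cite{Ros}, where singular integrals can also be avoided by Lagrangian methods \cite{CrS}. Here the truncated kernels also define the approximate problems, so one estimate proves both uniqueness and convergence. The free energy argument which identifies the critical mass, and the virial argument which shows that it is sharp, are those of \cite{BDP,BCL,BRB}. We include them for completeness.

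\medskip\noindent
{\it Outline of Paper}. The rest of this section contains the definitions, the results and the kernel estimates. Uniqueness is proved in \S\ref{sec:uniq}, local existence in \S\ref{sec:loc}, the continuation theorem in \S\ref{sec:cont} and the main theorem in \S\ref{sec:glob}. Blow up is treated in \S\ref{sec:blow}. The textbook results we use are stated in the Appendix. No result of \cite{BRB} is assumed.

\subsection{Definitions and Assumptions}
The setting is that of \cite{BRB}. Either $D=\R^d$ and $d\ge3$, or $D$ is a smooth, bounded, convex domain, $d\ge2$, and the normal flux vanishes on $\partial D$. We write $D_T=(0,T)\times D$ and $E=\{x-y:x,y\in D\}$. Integrals, convolutions and the norms $\norm{\cdot}_p$ are taken over $D$. The dual of $H^1(D)$ is denoted by $H^{-1}$, and $1-\Delta:H^1\to H^{-1}$ is the Riesz isometry. Initial data satisfy $0\le u_0\in L^1\cap L^\infty$ and have mass $M=\int u_0$. Constants, including those implied by $\lesssim$, may depend on $D$, $\K$ and $A$.

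\begin{definition}[Admissible Kernel]
A kernel $\K\in W^{1,1}_{loc}\cap C^3(\R^d\setminus\{0\})$ is admissible if $\K(x)=\kappa(|x|)$ with $\kappa$ non-increasing, if $\kappa''(r)$ and $\kappa'(r)/r$ are monotone near $r=0$, and if $|D^3\K(x)|\lesssim|x|^{-d-1}$.
\end{definition}

\noindent When $D=\R^d$ it is understood that $\K$, $\nabla\K$ and $D^2\K$ vanish at infinity. This is implicit in \cite[Lemma 1]{BRB}, where the bound on $D^3\K$ is integrated from infinity.

\begin{definition}[Admissible Diffusion]
A function $A\in C^1([0,\infty))$, normalized by $A(0)=0$, is admissible if $A'>0$ on $(0,\infty)$, if $A'\ge a_0>0$ on some half line $[z_0,\infty)$ with $z_0>0$, and if $\int_0^1A'(z)z^{-1}dz<\infty$.
\end{definition}

\noindent Throughout, $\K$ and $A$ are admissible. For a vector field $J\in L^2(D_T)$, the equation $u_t=\nabla\cdot J$ will mean that $u\in L^\infty(0,T;L^2)\cap H^1(0,T;H^{-1})$ and
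\[
\langle u_t,\phi\rangle=-\int J\cdot\nabla\phi\qquad\text{for all }\phi\in H^1\text{ and a.e. }t.
\]
This encodes the boundary condition. We always use the representative of $u$ which is weakly continuous in $L^2$.

\begin{definition}[Weak Solution]\label{def:weak}
A weak solution of \eqref{AE} on $[0,T]$ is a non-negative $u\in L^\infty(0,T;L^1\cap L^\infty)$ such that $A(u)\in L^2(0,T;H^1)$, $u_t=\nabla\cdot(\nabla A(u)-u\nabla\K\ast u)$ and $u(0)=u_0$.
\end{definition}

\noindent On $\R^d$ the definition in \cite{BRB} uses $\dot H^1$. It is equivalent, because $A(u)\le Cu$ and $H^1$ is dense in $\dot H^1$.

\begin{definition}[Critical Exponent and Criticality]
If $d\ge3$ and $\K\in L^{p,\infty}_{loc}$ with $d/(d-2)\le p<\infty$, put $\alpha=d/p$. If $D^2\K=O(|x|^{-2})$ at the origin, put $\alpha=0$. In both cases $0\le\alpha\le d-2$, and the critical exponent is $m^\star=1+\alpha/d$. The problem is subcritical, critical or supercritical according as $\liminf_{z\to\infty}A'(z)z^{1-m^\star}$ is infinite, finite and positive, or zero.
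\end{definition}

\noindent Define $\Phi$ by $\Phi''(z)=A'(z)/z$ and $\Phi(0)=\Phi'(1)=0$. By admissibility $\Phi'(0)$ is finite. The free energy is
\[
\F(u)=\int\Phi(u)-\W(u),\qquad \W(u)=\frac12\int u\,\K\ast u .
\]

\begin{definition}[Critical Mass]
Let $C_{m^\star}$ be the best constant in \eqref{HLS} below, and set
\[
\begin{array}{llll}
\omega(x)=|x|^{-\alpha},& e(z)=z^{m^\star},&\gamma(M)=\frac12C_{m^\star}M^{2-m^\star}&\text{if }m^\star>1,\\[3pt]
\omega(x)=-\ln|x|,& e(z)=(z\ln z)_+,&\gamma(M)=M/(2d)&\text{if }m^\star=1.
\end{array}
\]
The critical mass $M_c$ is given by
\begin{equation}\label{Mc}
c\,\gamma(M_c)=\ell,\qquad\text{where}\quad c=\limsup_{x\to0}\frac{\K(x)}{\omega(x)},\quad \ell=\liminf_{z\to\infty}\frac{\Phi(z)}{e(z)},
\end{equation}
with $M_c=\infty$ if $c=0$ or $\ell=\infty$.
\end{definition}

\noindent Lemma \ref{lem:grad} shows that $0\le c<\infty$. When the two limits exist, \eqref{Mc} is the formula of \cite[Propositions 2 and 3]{BRB}.

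\subsection{Summary of Results}
The first four statements correspond to Theorems 1--4 and Proposition 1 of \cite{BRB}.

\begin{theorem}[Local Existence]\label{thm:loc}
There is a weak solution on $[0,T]$, where $T>0$ depends only on $M$ and an upper bound for $\norm{u_0}_\infty$.
\end{theorem}

\begin{proposition}[Energy Dissipation]\label{prop:en}
Every weak solution conserves mass, lies in $C([0,T];L^p)$ for $1\le p<\infty$, and satisfies, for all $t\in[0,T]$,
\begin{equation}\label{energy}
\F(u(t))+\int_0^t\!\!\int_{\{u>0\}}\frac{|\nabla A(u)-u\vec v|^2}{u}=\F(u_0).
\end{equation}
\end{proposition}

\begin{theorem}[Uniqueness]\label{thm:uniq}
Two weak solutions with the same initial data coincide.
\end{theorem}

\noindent The solution therefore has a maximal interval of existence $[0,T_\star)$, and it is unbounded there if $T_\star<\infty$.

\begin{theorem}[Continuation]\label{thm:cont}
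Let $1\le m\le m^\star$ satisfy $\liminf_{z\to\infty}A'(z)z^{1-m}>0$, and let $q=(2-m)/(2-m^\star)$. If
\begin{equation}\label{equi}
\lim_{j\to\infty}\limsup_{t\nearrow T_\star}\norm{(u(t)-j)_+}_q=0,
\end{equation}
then $T_\star=\infty$ and $u\in L^\infty((0,\infty)\times D)$.
\end{theorem}

\noindent The main theorem combines Theorems 7 and 9 and Propositions 2 and 3 of \cite{BRB}.

\begin{theorem}[Global Well-Posedness]\label{thm:main}
Let $m^\star>1$, or let $m^\star=1$ and $D$ be bounded.
\begin{itemize}
\item[(i)] In the subcritical case, every $u_0$ gives rise to a unique global weak solution, and $u\in L^\infty((0,\infty)\times D)$.
\item[(ii)] In the critical case $M_c>0$, and the same conclusion holds whenever $M<M_c$.
\end{itemize}
\end{theorem}

\noindent The blow up results \cite[Theorems 5, 6 and 8]{BRB} show that these conditions are sharp for a class of problems.

\begin{theorem}[Finite Time Blow Up]\label{thm:blow}
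Let $c,\overline A>0$. In each of the following cases some solution of mass $M$ has $T_\star<\infty$.
\begin{itemize}
\item[(i)] $\K\sim c|x|^{-\alpha}$ at the origin, $x\cdot\nabla\K\le-\alpha\K+C$, $A'(z)\sim m\overline Az^{m-1}$ at infinity, and $A(z)\le(m-1)\Phi(z)+Cz$. Moreover, either $1<m<m^\star$ and $M>0$, or $1<m=m^\star$ and $M>M_c$.
\item[(ii)] $D$ is bounded, $\K\sim-c\ln|x|$ at the origin, $x\cdot\nabla\K\le-c+C|x|$, $A(z)\le\overline Az$, and $M>2d\overline A/c$.
\end{itemize}
\end{theorem}

\begin{remark}
The threshold in (ii) equals $M_c$ when $A(z)/z\to\overline A$ at infinity, since then $\Phi'(z)\sim\overline A\ln z$.
\end{remark}

\subsection{Properties of Admissible Kernels}
Integrating the bound on $D^3\K$ along rays gives
\begin{equation}\label{Kbounds}
|\nabla\K|\lesssim|x|^{1-d},\qquad|D^2\K|\lesssim|x|^{-d}\qquad\text{on }E,
\end{equation}
and also $0\le\K\lesssim|x|^{2-d}$ when $D=\R^d$.

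\begin{lemma}\label{lem:grad}
We have $|\nabla\K(x)|\lesssim|x|^{-1-\alpha}$ on $E$.
\end{lemma}
\begin{proof}
By \eqref{Kbounds}, only small $r=|x|$ matter. If $\alpha=0$, integrate $D^2\K=O(r^{-2})$. If $\alpha>0$, then $\K\ge\kappa(r)$ on $B_r$, so the weak $L^p$ bound gives $\kappa(r)\lesssim r^{-\alpha}$. By monotonicity, $|\kappa'(s)|/s\ge|\kappa'(r)|/r$ on one of the intervals $[r/2,r]$ and $[r,2r]$. Hence $r|\kappa'(r)|\lesssim\kappa(r/2)-\kappa(2r)\lesssim r^{-\alpha}$.
\end{proof}

\noindent Put $[G]=\norm{G}_{L^1(E\cap B_1)}+\norm{G}_{L^2(E\setminus B_1)}$. Young's inequality gives
\begin{equation}\label{young}
\norm{G\ast f}_\infty\le[G]\norm f_{L^2\cap L^\infty},\quad
\norm{G\ast f}_2\le[G]\norm f_{L^1\cap L^2},\quad
\norm{h\,G\ast f}_2\le[G]\norm h_{L^2\cap L^\infty}\norm f_2 .
\end{equation}
Fix a radially non-increasing $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Let $G_0=\nabla\K$, and for $0<\e\le1/2$ let
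\[
G_\e(x)=\big(\chi(\e^2x)-\chi(x/\e)\big)\nabla\K(x).
\]
This field is $C^1$, has compact support, and is a non-positive multiple of $x$ at each point.

\begin{lemma}\label{lem:cut}
We have $[G_\e]\le[G_0]<\infty$, $\;[G_\e-G_0]\lesssim\e$ and $[\nabla G_\e]\lesssim|\ln\e|$.
\end{lemma}
\begin{proof}
By \eqref{Kbounds}, $\norm{G_0}_{L^1(E\cap B_r)}\lesssim r$. Also $\norm{G_0}_{L^2(E\setminus B_R)}\lesssim R^{-1/2}$ for $R\ge1$, because $d\ge3$ or $E$ is bounded. This gives the first two claims. The third follows from $|\nabla G_\e|\lesssim|x|^{-d}\mathbf 1_{\{|x|\ge\e\}}$.
\end{proof}

\section{Uniqueness}\label{sec:uniq}
Call $u$ an \emph{$\e$-solution} if it satisfies Definition \ref{def:weak} with $A(z)+\e z$ and $G_\e$ in place of $A(z)$ and $\nabla\K$. Weak solutions are the case $\e=0$.

\begin{lemma}[Stability]\label{lem:stab}
Let $0<\e\le1/2$ and $\e_1,\e_2\in[0,\e]$. For $i=1,2$ let $u_i$ be an $\e_i$-solution on $[0,T]$ with data $u_0$ and $\norm{u_i(t)}_{L^1\cap L^\infty}\le N$. There is $t_0=t_0(N)>0$ such that
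\[
\norm{u_1(t)-u_2(t)}_{H^{-1}}^2+\int_0^t\norm{A(u_1)-A(u_2)}_2^2\le C(N)\sqrt\e\qquad\text{for }t\le\min\{T,t_0\}.
\]
\end{lemma}
\begin{proof}
Constants may depend on $N$. Let $w=u_1-u_2$, $b=A(u_1)-A(u_2)$ and $\phi=(1-\Delta)^{-1}w$. Then $\phi\in H^2$, $\nabla\phi\cdot\nu=0$ on $\partial D$ for the outer normal $\nu$, and $\norm\phi_{H^2}\lesssim\norm w_2\lesssim1$. Put $\eta=\norm w_{H^{-1}}^2=\norm\phi_{H^1}^2$ and test both equations with $\phi$. By \eqref{young} and Lemma \ref{lem:cut}, replacing $G_{\e_i}$ by $G_\e$ costs $O(\e)$, and so does dropping the terms $\e_i\int u_i\Delta\phi$. With $U=G_\e\ast u_1$ we obtain
\[
\tfrac12\eta'\le\int b\,(\phi-w)+\int w\,U\cdot\nabla\phi+\int u_2\,(G_\e\ast w)\cdot\nabla\phi+C\e=:I_1+I_2+I_3+C\e .
\]
Let $L=\max_{[0,N]}A'$. Then $bw\ge b^2/L$, so $I_1\le-\frac1{2L}\norm b_2^2+\frac L2\eta$. In $I_2$ we substitute $w=\phi-\Delta\phi$ and integrate by parts twice:
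\[
I_2=\int\Big(\phi\,U\cdot\nabla\phi+\sum_{i,j}\partial_iU_j\,\partial_i\phi\,\partial_j\phi-\tfrac12(\nabla\cdot U)|\nabla\phi|^2\Big)+\tfrac12\int_{\partial D}(U\cdot\nu)|\nabla\phi|^2 .
\]
Convexity gives $(x-y)\cdot\nu(x)\ge0$ for $x\in\partial D$ and $y\in D$, so $U\cdot\nu\le0$. For $I_3$, the weak form of $w=(1-\Delta)\phi$ gives $G_\e\ast w=G_\e\ast\phi-\sum_j\partial_jG_\e\ast\partial_j\phi$. Thus \eqref{young} yields $I_2+I_3\lesssim([G_\e]+[\nabla G_\e])\eta$, and
\[
\eta'+L^{-1}\norm b_2^2\le C_0|\ln\e|\,\eta+C_0\e,\qquad\eta(0)=0 .
\]
By Gronwall's inequality, $\eta(t)+L^{-1}\int_0^t\norm b_2^2\le C_0t\,\e^{1-C_0t}$. Take $t_0=1/(2C_0)$.
\end{proof}

\begin{proof}({\bf Theorem \ref{thm:uniq}})
Take $\e_1=\e_2=0$ and let $\e\to0$. The solutions agree up to time $t_0$, and finitely many such steps cover $[0,T]$.
\end{proof}

\section{Local Existence}\label{sec:loc}
\subsection{The $L^\infty$ Bound}
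The next lemma is the source of all our $L^\infty$ bounds. It uses nothing about the transport flux except its size.

\begin{lemma}[$L^\infty$ Bound]\label{lem:pole}
There is $\theta=\theta(D)>0$ with the following property. Let $B\in C^1([0,\infty))$ be increasing with $B(0)=0$. Let $u\ge0$ satisfy $B(u)\in L^2(0,T;H^1)$ and $u_t=\nabla\cdot(\nabla B(u)-F)$. Suppose that, for positive constants $k,a,V,\mu$,
\[
u(0)\le k,\qquad B'\ge a\ \text{ on }[k,\infty),\qquad|F|\le kV,\qquad|\{u(t)>k\}|\le\mu\ \text{ for }t\le T .
\]
Put $\Lambda=1+V/a$. If $\mu\Lambda^d\min\{1,a\Lambda^2T\}\le\theta$, then $u\le2k$ in $D_T$.
\end{lemma}
\begin{proof}
Fix $l\in(k,2k)$. Let $g(z)=0$ for $z\le k$, let
\[
g(z)=(2-z/k)^{-d/2}-1\qquad\text{for }k\le z\le l,
\]
and continue $g$ by its tangent line for $z\ge l$. On $(k,l)$ we have $kg'=\frac d2(1+g)^{1+2/d}$ and $(1+g)g''=(1+\frac2d)(g')^2$. Hence, for all $z>k$ other than $l$,
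\begin{equation}\label{g}
0<kg'\le\tfrac d2(1+g)^{1+2/d},\qquad 2(g')^2\le(g^2)''\le6(g')^2 .
\end{equation}
Set
\[
w=g(u),\qquad y=\int w^2,\qquad X=\int w^{2+4/d}.
\]
Since $w$ vanishes outside $\{u>k\}$, we have $y\le\mu+X$. The functions $(u-k)_+$, $w$ and $(g^2)'(u)$ are Lipschitz functions of $B(u)$ which vanish where $u\le k$, so they lie in $L^2(0,T;H^1)$. The chain rule (Lemma \ref{lem:chain}) and \eqref{g} give
\begin{align*}
y'&=-\int_{\{u>k\}}(g^2)''(u)\big(B'(u)|\nabla u|^2-F\cdot\nabla u\big)
\le\int_{\{u>k\}}(g^2)''(u)\Big(-\frac a2|\nabla u|^2+\frac{k^2V^2}{2a}\Big)\\
&\le-a\norm{\nabla w}_2^2+\frac{3d^2V^2}{4a}\int_{\{u>k\}}(1+w)^{2+4/d}
\le-a\norm w_{H^1}^2+C_1a\Lambda^2(\mu+X),
\end{align*}
where $C_1=C_1(d)\ge1$. By \eqref{GNS}, $X\le C_2\,y^{2/d}\norm w_{H^1}^2$ with $C_2=C_2(D)$. As long as $y\le y_\ast:=(2C_1C_2\Lambda^2)^{-d/2}$, we therefore have $\norm w_{H^1}^2\ge2C_1\Lambda^2X$, and so
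\[
y'\le C_1a\Lambda^2(\mu-X)\le C_1a\Lambda^2(2\mu-y).
\]
Since $y(0)=0$, during this time
\[
y(t)\le2\mu\big(1-\exp(-C_1a\Lambda^2t)\big)\le2C_1\mu\min\{1,a\Lambda^2T\}\le2C_1\theta\Lambda^{-d}.
\]
Choose $\theta=(2C_1C_2)^{-d/2}/(4C_1)$, so that the last expression is $y_\ast/2$. By continuity, $y\le y_\ast$ on all of $[0,T]$. In particular $g(l)^2\,|\{u(t)\ge2k\}|\le y_\ast$. As $l\nearrow2k$ we have $g(l)\to\infty$, while $y_\ast$ does not change.
\end{proof}

\subsection{Construction of Solutions}
Bounded domains and $\R^d$ are treated together.

\begin{lemma}[Conservation of Mass]\label{lem:mass}
Let $u\ge0$ and $u_t=\nabla\cdot(\nabla b-F)$, where $b\in L^2(0,T;H^1)$, $|b|+|F|\le Cu$ and $u(0)\in L^1$. Then $\int u(t)=\int u(0)$.
\end{lemma}
\begin{proof}
If $D$ is bounded, test with $1$. On $\R^d$, test with $\zeta=\exp(-\sqrt{1+|x|^2}/R)$ for $R\ge1$. As $|\nabla\zeta|+|\Delta\zeta|\lesssim\zeta/R$, we get $|\frac d{dt}\int u\zeta|\le CR^{-1}\int u\zeta$. Apply Gronwall's inequality and let $R\to\infty$.
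\end{proof}

\begin{proof}({\bf Theorem \ref{thm:loc}})
Fix $k\ge\max\{z_0,\norm{u_0}_\infty\}$. For $0<\e\le1/2$ let $A_\e\in C^1(\R)$ equal $A(z)+\e z$ on $[0,2k]$ and be affine on either side. Let
\[
F_\e(u)=\tau(u)\,G_\e\ast\tau(u),\qquad\tau(z)=\min\{z_+,2k\}.
\]
Both $A_\e$ and $F_\e$ are Lipschitz maps on $L^2$, and $A_\e'\ge\e$.

\medskip\noindent{\it Step 1: approximate solutions.} Given $\bar u\in L^2(D_T)$, Lemma \ref{lem:filt} provides a solution of
\[
u_t+(1-\Delta)A_\e(u)=A_\e(\bar u)-\nabla\cdot F_\e(\bar u),\qquad u(0)=u_0 .
\]
If $\bar w$ is the difference of two inputs and $w$ is the difference of the outputs, then
\[
\frac12\frac d{dt}\norm w_{H^{-1}}^2+\e\norm w_2^2\le C_\e\norm{\bar w}_2\norm w_{H^{-1}}\le\frac\e4\norm{\bar w}_2^2+\frac\lambda2\norm w_{H^{-1}}^2,\qquad\lambda=\frac{2C_\e^2}\e .
\]
So $\bar u\mapsto u$ is a contraction of $L^2(D_T)$ with the weight $\exp(-\lambda t)$. Its fixed point $u^\e$ solves $u^\e_t=\nabla\cdot(\nabla A_\e(u^\e)-F_\e(u^\e))$.

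\medskip\noindent{\it Step 2: uniform bounds.} Since $F_\e(u^\e)=0$ where $u^\e<0$, Lemma \ref{lem:chain} with $\Psi(z)=\min\{z,0\}^2$ shows that $u^\e\ge0$. By Lemma \ref{lem:mass} its mass is $M$. By \eqref{young}, $|F_\e(u^\e)|\le kV$ with $V=V(k,M)$. Lemma \ref{lem:pole}, with $a=a_0$ and $\mu=M/k$, gives $u^\e\le2k$ on $D_T$ for some $T=T(k,M)>0$. The truncations are thus inactive, and $u^\e$ is an $\e$-solution. Lemma \ref{lem:chain} with $\Psi'=A_\e$ gives
\[
\norm{\nabla A_\e(u^\e)}_{L^2(D_T)}^2\le2\int u_0A_\e(u_0)+\norm{F_\e(u^\e)}_{L^2(D_T)}^2\le C(k,M).
\]

\noindent{\it Step 3: convergence.} Decrease $T$ so that Lemma \ref{lem:stab} applies on $[0,T]$. As $\e\to0$, $u^\e$ converges in $C([0,T];H^{-1})$ to some $u$, and $A(u^\e)$ converges in $L^2(D_T)$. Since $A$ is strictly increasing, $u^\e\to u$ a.e.\ along a sequence. For each $t$, $u^\e(t)\to u(t)$ weakly in $L^2$ and weakly-$\ast$ in $L^\infty$. Hence $0\le u\le2k$ and $\norm{u(t)}_1\le M$, and Lemma \ref{lem:cut} gives $G_\e\ast u^\e\to\nabla\K\ast u$ pointwise. The fluxes are bounded in $L^2(D_T)$, so they converge weakly to $\nabla A(u)-u\nabla\K\ast u$. Therefore $u$ is a weak solution.
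\end{proof}

\noindent We prove the energy identity directly for weak solutions. The same regularization of the entropy is used for a related model in \cite[Lemma 2]{SB}.

\begin{proof}({\bf Proposition \ref{prop:en}})
Mass is conserved by Lemma \ref{lem:mass}. Let $\Psi(z)=\int_0^zA$. By Lemma \ref{lem:chain} and weak continuity,
\[
\int\Big(\Psi(u(s))-\Psi(u(t))-A(u(t))\big(u(s)-u(t)\big)\Big)\to0\qquad\text{as }s\to t .
\]
As $\Psi$ is strictly convex and $u$ is bounded, $u(s)\to u(t)$ in measure. Then $\norm{u(s)-u(t)}_1=2\int(u(t)-u(s))_+\to0$ by dominated convergence. Continuity in $L^p$ follows, and $\vec v\in C([0,T];L^2)$ by \eqref{young}.

Let $J=\nabla A(u)-u\vec v$. By the symmetry of $\K$,
\[
\W(u(t))-\W(u(s))=\frac12\int\big(u(t)-u(s)\big)\,\K\ast\big(u(t)+u(s)\big)=-\frac12\int_s^t\!\!\int J(t')\cdot\big(\vec v(t)+\vec v(s)\big)\,dx\,dt' .
\]
On $\R^d$ the test function is justified by the cutoff $\chi(x/R)$, since it lies in $L^\infty\cap L^{2d/(d-2)}$ and has gradient in $L^2$. Summing over finer and finer partitions gives $\W(u(t))-\W(u_0)=-\int_0^t\!\int J\cdot\vec v$.

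For $\sigma>0$ let $\Phi_\sigma''(z)=A'(z)/(z+\sigma)$ and $\Phi_\sigma(0)=\Phi_\sigma'(0)=0$. Then $\Phi_\sigma'(u)$ is a Lipschitz function of $A(u)$, with gradient $(J+u\vec v)/(u+\sigma)$. By Lemma \ref{lem:chain},
\[
\Big(\int\Phi_\sigma(u)-\W(u)\Big)\Big|_0^t=-\int_0^t\!\!\int\frac{|J|^2}{u+\sigma}+\int_0^t\!\!\int\frac\sigma{u+\sigma}\,J\cdot\vec v .
\]
Let $\sigma\searrow0$. The last term tends to zero because $J\cdot\vec v\in L^1(D_T)$ and $J=0$ a.e.\ on $\{u=0\}$. Also $\Phi_\sigma(z)\nearrow\Phi(z)-\Phi'(0)z$. Monotone convergence and conservation of mass give \eqref{energy}.
\end{proof}

\section{Continuation Theorem}\label{sec:cont}
We apply Lemma \ref{lem:pole} to the weak solution itself, at a level for which its conclusion is false.

\begin{proof}({\bf Theorem \ref{thm:cont}})
Choose $a_1>0$ with $A'(z)\ge a_1z^{m-1}$ for large $z$, and let $\delta>0$. The solution is bounded on compact subintervals of $[0,T_\star)$. By \eqref{equi} there is thus $j\ge1$ such that $\norm{(u(t)-j)_+}_q\le\delta$ for all $t<T_\star$, and such that the lower bound on $A'$ holds for $z\ge j$. Fix $T<T_\star$ and set
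\[
k=\tfrac13\norm u_{L^\infty(D_T)},\qquad r=(\delta/k)^{q/d}.
\]
It suffices to bound $k$ independently of $T$, so assume $k\ge\max\{2j,\norm{u_0}_\infty\}$. By Chebyshev's inequality,
\[
|\{u(t)>k\}|\le(2\delta/k)^q=2^qr^d=:\mu .
\]
To bound $\vec v$, write $u=\min\{u,j\}+(u-j)_+$. By \eqref{young}, the first part contributes at most $C(j,M)$. For the second part we use Lemma \ref{lem:grad}, with $u\le3k$ on $\{|x-y|<r\}$ and H\"older's inequality on the complement. The latter applies because $d/q\ge d-\alpha$. Thus, on $D_T$,
\[
|\vec v|\le C(j,M)+Ckr^{d-1-\alpha}+C\delta r^{d-1-\alpha-d/q}=C(j,M)+2Ckr^{d-1-\alpha}.
\]
Take $F=u\vec v$, $a=a_1k^{m-1}$, and $V$ equal to three times this bound. Since $u\le2k$ fails on $D_T$, Lemma \ref{lem:pole} forces
\[
\theta^{1/d}<\mu^{1/d}(1+V/a)\le C(j,M)\,r+Ck^{2-m}r^{d-\alpha}=C(j,M)(\delta/k)^{q/d}+C\delta^{2-m},
\]
where we used $q(d-\alpha)/d=2-m>0$. The last constant does not depend on $\delta$, $j$ or $T$. Choose $\delta$ at the outset so that $C\delta^{2-m}\le\frac12\theta^{1/d}$. The inequality then bounds $k$ independently of $T$.
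\end{proof}

\section{Global Existence}\label{sec:glob}
\begin{proof}({\bf Theorem \ref{thm:main}})
Integrating $\Phi''=A'(z)/z$ twice shows that $\ell=\infty$ in the subcritical case and $\ell>0$ in the critical case. So $M_c>0$, and in both cases we can choose $c'>c$ and $\ell'<\ell$ with $c'\gamma(M)<\ell'$. Since $\kappa$ is non-increasing, and $E$ is bounded when $m^\star=1$, we have $\K\le c'\omega+C$ on $E$. Since $\Phi(z)\ge\Phi'(0)z$, we have $\Phi(z)\ge\ell'e(z)-Cz$ for all $z\ge0$. Proposition \ref{prop:en} and Lemma \ref{lem:HLS} now give
\[
\F(u_0)\ge\F(u(t))\ge\big(\ell'-c'\gamma(M)\big)\int e(u(t))-C(M)\qquad\text{for }t<T_\star .
\]
The ratio $e(z)/z$ increases to infinity on $(1,\infty)$. Hence
\[
\sup_{t<T_\star}\norm{(u(t)-j)_+}_1\le\frac j{e(j)}\sup_{t<T_\star}\int e(u(t))\to0\qquad\text{as }j\to\infty .
\]
Theorem \ref{thm:cont}, with $m=m^\star$ and $q=1$, completes the proof.
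\end{proof}

\section{Finite Time Blow Up}\label{sec:blow}
This section follows \cite{BCL,BRB} and is not needed for Theorem \ref{thm:main}.

\begin{proof}({\bf Theorem \ref{thm:blow}})
Assume $0\in D$. Take $u_0(x)=\lambda^dh(\lambda x)$, where $0\le h\in C_c^\infty(\R^d)$ has mass $M$ and $\lambda$ is large. The second moment $I(t)=\int|x|^2u$ satisfies
\begin{equation}\label{virial}
I(t)\le I(0)+\int_0^tZ,\qquad Z=2d\int A(u)+\iint(x-y)\cdot\nabla\K(x-y)\,u(x)u(y)\,dx\,dy .
\end{equation}
If $D$ is bounded, test with $|x|^2$, symmetrize in $x$ and $y$, and use $x\cdot\nu\ge0$. This gives $I'\le Z$. On $\R^d$, test with $|x|^2\chi(x/R)$, whose Hessian is bounded uniformly in $R$, symmetrize, and let $R\to\infty$. Dominated convergence applies on the right by \eqref{Kbounds}. Since $I\ge0$, it suffices to bound $Z$ above by a negative constant.

In case (i), $\K$ is bounded below on $E$ and $\alpha\ge d(m-1)$. Therefore
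\[
Z\le2d(m-1)\int\Phi(u)-2\alpha\W(u)+C(M)\le2d(m-1)\F(u_0)+C(M).
\]
As $\lambda\to\infty$,
\[
\F(u_0)=\lambda^{d(m-1)}\Big(\frac{\overline A}{m-1}\int_{\R^d}h^m+o(1)\Big)-\lambda^\alpha\Big(\frac c2\iint_{\R^d\times\R^d}\frac{h(x)h(y)}{|x-y|^\alpha}+o(1)\Big).
\]
This tends to $-\infty$ if $m<m^\star$. If $m=m^\star$, then $\ell=\overline A/(m-1)<c\gamma(M)$, and the same holds once $h$ is close enough to optimal in \eqref{HLS}.

In case (ii), $I'\le Z\le M(2d\overline A-cM)+CM^{3/2}I^{1/2}$. For large $\lambda$ the right side is negative at $t=0$, and it then decreases with $I$.
\end{proof}

\section{Conclusion}
The well-posedness theory of \cite{BRB} follows from Lemmas \ref{lem:stab} and \ref{lem:pole} and the free energy. Each lemma is used twice: the first for uniqueness and for convergence, the second for the short time bound and for the bound uniform in time. The proof of Theorem \ref{thm:main} uses the Hessian of the kernel and the convexity of the domain only for the stability estimate. The passage from uniform integrability to boundedness needs only the size of $\nabla\K$.

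\section{Appendix}
\subsection{Auxiliary Lemmas}
Let $\varphi:\mathcal H\to[0,\infty]$ be a proper, convex, lower semicontinuous function on a Hilbert space. We use two facts from \cite[Lemme 3.3, Th\'eor\`emes 3.4 and 3.6]{Bre}.
\begin{itemize}
\item[(a)] If $u\in H^1(0,T;\mathcal H)$, $\xi\in L^2(0,T;\mathcal H)$ and $\xi\in\partial\varphi(u)$ a.e., then $\varphi(u)$ is absolutely continuous on $[0,T]$, with derivative $(\xi,u_t)$.
\item[(b)] If $\varphi(u_0)<\infty$ and $f\in L^2(0,T;\mathcal H)$, there is a unique $u\in H^1(0,T;\mathcal H)$ with $u(0)=u_0$ and $f-u_t\in\partial\varphi(u)$ a.e.
\end{itemize}
We take $\mathcal H=H^{-1}$, where $((1-\Delta)\phi,h)=\langle h,\phi\rangle$. Convex functions given on $[0,\infty)$ are extended by zero.

\begin{lemma}[Chain Rule]\label{lem:chain}
Let $u_t=\nabla\cdot J$. Let $\Psi\in C^1(\R)$ be convex, with $\Psi(0)=\Psi'(0)=0$ and $\Psi'(u)\in L^2(0,T;H^1)$. Then $\int\Psi(u)$ is absolutely continuous on $[0,T]$, with derivative $-\int J\cdot\nabla\Psi'(u)$.
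\end{lemma}
\begin{proof}
Let $\varphi(h)=\int\Psi(h)$ if $\norm h_2\le\sup_t\norm{u(t)}_2$, and $\varphi(h)=\infty$ otherwise. This is convex and weakly lower semicontinuous on a ball of $L^2$, hence lower semicontinuous on $H^{-1}$. By convexity of $\Psi$, $(1-\Delta)\Psi'(u)\in\partial\varphi(u)$. Apply (a).
\end{proof}

\begin{lemma}\label{lem:filt}
Let $B\in C^1(\R)$ satisfy $B(0)=0$ and $0<\inf B'\le\sup B'<\infty$. For $u_0\in L^2$ and $f\in L^2(0,T;H^{-1})$, the problem $u_t+(1-\Delta)B(u)=f$, $u(0)=u_0$, has a unique solution with $u\in L^\infty(0,T;L^2)\cap H^1(0,T;H^{-1})$ and $B(u)\in L^2(0,T;H^1)$.
\end{lemma}
\begin{proof}
Let $\varphi(h)=\int\!\int_0^hB(z)\,dz\,dx$ on $L^2$, and $\varphi=\infty$ elsewhere. It is convex and comparable to $\norm h_2^2$, and is lower semicontinuous as above. If $(1-\Delta)\phi\in\partial\varphi(h)$, differentiating in directions from $L^2$ gives $\phi=B(h)$. The converse holds by convexity. Apply (b), and then (a) for the bound in $L^2$.
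\end{proof}

\subsection{Functional Inequalities}
For $1\le\rho\le2$ and $0\le w\in H^1$ we have the Gagliardo-Nirenberg-Sobolev inequality
\begin{equation}\label{GNS}
\int w^{2+2\rho/d}\lesssim\Big(\int w^\rho\Big)^{2/d}\norm w_{H^1}^2 .
\end{equation}
For $d\ge3$ this is H\"older's inequality and $H^1\subset L^{2d/(d-2)}$. For $d=2$, apply $W^{1,1}\subset L^2$ to $w^{1+\rho/2}$.

\begin{lemma}[Hardy-Littlewood-Sobolev Inequalities \cite{Lieb,CL}]\label{lem:HLS}
Let $0\le f\in L^1\cap L^\infty(\R^d)$ have mass $M$. If $0<\alpha<d$ and $m^\star=1+\alpha/d$, then
\begin{equation}\label{HLS}
\iint_{\R^d\times\R^d}\frac{f(x)f(y)}{|x-y|^\alpha}\le C_{m^\star}M^{2-m^\star}\int_{\R^d}f^{m^\star}.
\end{equation}
If $f$ has compact support, then
\[
-\iint_{\R^d\times\R^d}f(x)f(y)\ln|x-y|\le\frac Md\int_{\R^d}f\ln f+C(M).
\]
\end{lemma}
\noindent Inequality \eqref{HLS} is the usual bound by $\norm f_{2d/(2d-\alpha)}^2$ followed by interpolation.

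\subsection{Divergence of $L^p$ Norms}
The continuation theorem of \cite{BRB} also asserts the following. It is not used above, and we prove it by the customary $L^p$ estimate.

\begin{proposition}
Let $m$ and $q$ be as in Theorem \ref{thm:cont}. If $T_\star<\infty$ and $p>q$, then $\norm{u(t)}_p\to\infty$ as $t\nearrow T_\star$.
\end{proposition}
\begin{proof}
Put $\beta=d-1-\alpha$, $s=p+m-1$, $P=s+2p/d$ and $Q=p+3-m-2p\beta/d$. Then $P-Q=2(2-m^\star)(p-q)>0$. By interpolation with the mass we may take $p$ so close to $q$ that $p\beta<d$ and $Q>1$. Fix $j\ge1$ with $A'(z)\ge a_1z^{m-1}$ for $z\ge j$. Let $y=\int\Psi(u)$, where $\Psi''=z^{p-2}\mathbf 1_{\{z>j\}}$ and $\Psi(0)=\Psi'(0)=0$. Then $1+y$ is comparable to $1+\norm u_p^p$.

Consider times at which $y\le N$, and let constants depend on $N$, $M$, $j$ and $p$. Let $\mathcal Mu$ be the Hardy-Littlewood maximal function. Splitting the convolution at radius $(\mathcal Mu)^{-p/d}$, as in \cite{Hed}, gives $|\vec v|\lesssim(\mathcal Mu)^{1-p\beta/d}$. With $w=(u^{s/2}-j^{s/2})_+$, Lemma \ref{lem:chain} and the boundedness of $\mathcal M$ on $L^Q$ yield
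\[
y'\le-C^{-1}\norm{\nabla w}_2^2+C\int u^{p+1-m}|\vec v|^2\le-C^{-1}\norm{\nabla w}_2^2+C\int u^Q .
\]
By \eqref{GNS} with $\rho=2p/s$, $\int u^P\lesssim1+\norm{\nabla w}_2^2+\int u^s$. Since $s$ and $Q$ lie in $(1,P)$ and the mass is fixed, it follows that $y'\le C(N)$ whenever $y\le N$.

If $y\le N-1$ along a sequence $t_n\nearrow T_\star$, this gives $y\le N$ near $T_\star$. A bound in $L^p$ implies \eqref{equi}, which contradicts Theorem \ref{thm:cont}.
\end{proof}

\end{document}
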